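# Ritt's Second Theorem in the wild case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ritt's Second Theorem classifies the collisions $g\circ h=g^*\circ h^*$ of univariate polynomials with $\deg g=\deg h^*=m>l=\deg h=\deg g^*$. In characteristic $p$, the known versions, including von zur Gathen's normal form, assume that $\gcd(l,m)=1$ or $p\nmid lm$. For separable collisions without a common right component over a perfect field, we only assume that $p\nmid\gcd(l,m)$ or $m\ge l^3$. One further family then appears beside Ritt's two. It is built from additive polynomials, and we give a normal form for it with unique parameters. We also determine the ambiguity of the known normal form for $p\mid m$. Over a finite field, this yields exact counts in several wild cases, and a bound for all degrees whose exponent is optimal when $l\mid m$.

## 1. Introduction

Ritt (1922) studied the *collisions*
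$$f=g\circ h=g^*\circ h^*,\qquad \deg g=\deg h^*=m,\quad \deg h=\deg g^*=l<m,$$
of complex polynomials. For coprime $l$ and $m$, he found that they all come from the identity $x^kw^l\circ x^l=x^l\circ x^kw(x^l)$ or from Dickson polynomials. Zannier (1993) and Schinzel (2000) extended this to characteristic $p$, provided that $f'\ne0$. Tortrat (1988) removed the coprimality condition when $p\nmid lm$. Von zur Gathen (2014) turned these results into a normal form, unique when $p\nmid m$, and counted the collisions for $p\nmid lm$. Ziegler (2016) extended the normal form and the count to any number of decompositions, again for degrees prime to $p$.

For $p\mid lm$ and $\gcd(l,m)>1$, von zur Gathen gives only estimates and poses the precise answer as a challenge. The closest classification is that of Blankertz, von zur Gathen & Ziegler (2013), for equal degrees $l=m=p$.

New collisions do occur in this situation. If $L\circ\Theta_0=\Phi_0\circ M$ with additive polynomials, then
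$$L\circ(\Theta_0+W\circ M)=(\Phi_0+L\circ W)\circ M \tag{1.1}$$
for every polynomial $W$. Our main result says that for large $m$, this identity and its twists by powers of $x$ are all that is missing from Ritt's list.

**Main Theorem.** *Consider a collision over a perfect field of characteristic $p>0$, with $f'\neq0$, in which $h$ and $h^*$ have no common right component of degree at least $2$. Assume that $p\nmid\gcd(l,m)$ or $m\ge l^3$.*

(i) *If $p\nmid l$, then $\gcd(l,m)=1$, and the collision belongs to Ritt's First or Second Case.*

(ii) *If $p\mid l$, then $\gcd(l,m)$ is the largest power of $p$ dividing $l$, and the collision belongs to the Third Case of Theorem 4.2, with uniquely determined parameters.*

The proof is completed in Section 6. Proposition 4.3 lists the parameters of the Third Case explicitly. The condition $m\geq l^3$ cannot be replaced by one that is linear in $l$ (Example 4.7).

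We augment this result in three ways.

- Theorem 5.1 determines the nonuniqueness of the First Case for $p\mid m$. Von zur Gathen (2010) studied this question by means of shift-invariant polynomials, and the use of translations goes back to that work. His 2014 paper still lists the case as not fully understood.
- Theorem 6.1 allows common right components. It extends Tortrat's theorem to $p\nmid\gcd(l,m)$, and otherwise gives a substitute with one extra component of bounded degree.
- Theorem 7.1 bounds the number of collisions for all degrees.

Table 1 summarizes the consequences for the number $t$ of monic $f\in\mathbb F_q[x]$ with $f(0)=0$ and $f'\ne0$ that have a collision. Here $s=\lfloor m/l\rfloor$ and $i=\gcd(l,m)$. For fixed $l$, the exponent of $q$ in the last three rows grows like $m/l$. In the bounds of von zur Gathen (2014), it grows at least like $3m/4$.

| | conditions | result |
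|---|---|---|
| (i) | $p\mid l$, $p\nmid m$ | $t=0$ |
| (ii) | $p\mid m$, $i=1$ | exact formula (5.1) |
| (iii) | $p\nmid l$, $p\mid m$, $l\nmid m$ | $t\le q^{2i-1}(q^s-q^{\lfloor s/p\rfloor})$ |
| (iv) | $p\nmid l$, $p\mid m$, $l\mid m$ | $t\le q^{2l-3}(q^s-q^{s/p})$ |
| (v) | none | $t\le(2l)^l\,q^{2l+\lceil m/l\rceil-3}$ |

*Table 1: The number $t$ in the wild case.*

We do not classify the collisions with $p\mid\gcd(l,m)$ and $m<l^3$, nor the extra component in Theorem 6.1.

The idea of comparing the Euler characteristics of the Galois closures of $g^*$ and $h$ is due to Pakovich (2018), who works over $\mathbb C$. We use an affine version of it. The main work is to bound a positive Euler characteristic away from zero in the presence of wild ramification. Intersecting with a Galois closure, as in Section 6, is an idea of Fried (1973). Additive polynomials were studied by Ore (1933), their twists (subadditive polynomials) by Cohen (1990), and collisions among the latter by Henderson & Matthews (1999). On a related topic, Fan (2026) classifies the indecomposable rational functions over finite fields whose Galois closure has genus zero.

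## 2. Decompositions

Throughout, $F$ is a field of characteristic $p>0$ with algebraic closure $K$, and $m>l\ge2$. We write
$$l=cr,\qquad r\text{ a power of }p,\qquad p\nmid c.$$
A polynomial is *original* if it vanishes at $0$, and $P_k$ is the set of monic original polynomials of degree $k$ in $F[x]$. After composing with linear polynomials, we may restrict ourselves to the following situation.

**Definition 2.1.** A *collision* is a quadruple $(g,h,g^*,h^*)$ with $g,h^*\in P_m$, $h,g^*\in P_l$, and $f=g\circ h=g^*\circ h^*$. It is *separable* if $f'\ne0$, and *reduced* if $F(h,h^*)=F(x)$.

By Lüroth's theorem, a field between $F$ and $F(x)$ that contains a nonconstant polynomial equals $F(v)$ for a unique monic original $v$, and the polynomials in it form $F[v]$. Thus a collision is reduced if and only if $h$ and $h^*$ have no common right component of degree at least 2. Then $g^*(U)-f$ is the minimal polynomial of $h^*$ over $F(h)$, and also over $K(h)$. Collisions with coprime degrees are reduced. A reduced collision is separable if and only if $g'(g^*)'\ne0$.

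For monic $g$, $h$ and $a\in F$, the *shifts* are $h^{[a]}=h(x+a)-h(a)$ and $(g,h)^{[a]}=(g^{[h(a)]},h^{[a]})$.

Let $p\nmid d$, and let $\zeta\in K$ be a primitive $d$th root of unity. A nonzero polynomial $P$ is *$d$-symmetric* if $P=x^kw(x^d)$ for some $k$ and $w$, or equivalently, if $P(\zeta x)=\zeta^{\deg P}P$. We then put $P^{\langle d\rangle}=x^kw^d$, so that
$$P^{\langle d\rangle}\circ x^d=x^d\circ P .$$
Substituting $\zeta x$ for $x$ shows the following for nonconstant $P$.

- (S1) If some power of $P$ lies in $F[x^d]$, then $P$ is $d$-symmetric.
- (S2) If $P$ is $d$-symmetric, then $F(x^d,P)=F(x)$ if and only if $\gcd(d,\deg P)=1$.

Over $\mathbb F_q$, the number of $d$-symmetric polynomials in $P_k$ with nonzero derivative is
$$\nu_d(k)=\begin{cases}q^{\lfloor (k-1)/d\rfloor}&\text{if }p\nmid k,\\ q^{\lfloor (k-1)/d\rfloor}-q^{\lfloor (k/p-1)/d\rfloor}&\text{if }p\mid k.\end{cases}$$

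A polynomial is *additive* if all its exponents are powers of $p$, and *affine* if it is additive up to a constant term. We write $T_k(x,z)$ for the Dickson polynomial of the first kind.

**Fact 2.2** (von zur Gathen 2014, Theorem 3.9). *Let $\gcd(l,m)=1$. If $p\mid l$, there is no separable collision. If $p\nmid l$, the separable collisions are precisely the following.*

(i) *(First Case) $(g,h)=(H^{\langle l\rangle},x^l)^{[a]}$ and $(g^*,h^*)=(x^l,H)^{[a]}$, where $a\in F$ and $H\in P_m$ is $l$-symmetric with $H'\ne0$.*

(ii) *(Second Case) $p\nmid m$, $(g,h)=(T_m(x,z^l),T_l(x,z))^{[a]}$ and $(g^*,h^*)=(T_l(x,z^m),T_m(x,z))^{[a]}$, where $a,z\in F$ and $z\neq0$.*

## 3. Left components of wild collisions

In this section we work over $K$. Let $E$ be a finite separable extension of a rational function field $K(\tau)$. We call a place *infinite* if it lies above $\tau=\infty$, and set
$$\chi(E)=2\operatorname{genus}(E)-2+\#\{\text{infinite places of }E\}.$$
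For a finite separable extension $E_1$ of $E$, the Hurwitz formula gives
$$\chi(E_1)\ge[E_1:E]\,\chi(E). \tag{3.1}$$

Suppose that $E_1/E$ is Galois and that its group acts faithfully on $l$ points. For a place $P$ of $E$, let $\Gamma_0\supseteq\Gamma_1\supseteq\cdots$ be the lower ramification groups of a place above $P$, and let $o(\Gamma_j)$ be the number of orbits of $\Gamma_j$. We put
$$\epsilon_P=\sum_j\frac{|\Gamma_j|-1}{|\Gamma_0|},\qquad \alpha_P=\sum_j\frac{|\Gamma_j|}{|\Gamma_0|}\bigl(l-o(\Gamma_j)\bigr).$$
The sums run over $j\ge0$ for finite $P$, and over $j\ge1$ for infinite $P$. The formulas of Hurwitz and Hilbert say that
$$\frac{\chi(E_1)}{[E_1:E]}=\chi(E)+\sum_P\epsilon_P. \tag{3.2}$$
The number $\alpha_P$ is the Artin conductor of the permutation representation for finite $P$, and its Swan conductor for infinite $P$. In particular, it is an integer (Serre 1979, Chapter VI). A nontrivial $\Gamma_j$ satisfies $l/|\Gamma_j|\le o(\Gamma_j)\le l-1$. Hence
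$$\alpha_P/l\le\epsilon_P\le\alpha_P,\qquad\text{and}\qquad \epsilon_P=0\ \text{ or }\ \epsilon_P\ge1/l. \tag{3.3}$$

For a polynomial $A$ of degree $l$ with $A'\ne0$, let $\Omega_A$ be the splitting field of $A(U)-\tau$ over $K(\tau)$, and put
$$\epsilon(A)=\frac{\chi(\Omega_A)}{[\Omega_A:K(\tau)]}=-1+\sum_P\epsilon_P.$$
By the conductor–discriminant formula, the Artin conductors add up to the degree $2l-2$ of the different of $K(x)/K(A)$. The term with $j=0$ at infinity equals $l-1$. Therefore
$$\sum_P\alpha_P=l-1,\qquad \epsilon(A)\le l-2. \tag{3.4}$$

**Lemma 3.1.** *For a separable reduced collision, the following hold.*

(i) $m\,\epsilon(g^*)\le\epsilon(h)$.

(ii) *The Galois group of $\Omega_h$ embeds as a permutation group into that of $\Omega_{g^*}$. Inertia groups at finite places map into inertia groups at finite places.*

*Proof.* We take $\Omega_{g^*}$ over $K(f)$ and $\Omega_h$ over $K(h)$. The element $h^*$ generates $K(x)$ over $K(h)$, with minimal polynomial $g^*(U)-f$. So $\Omega_h$ is the compositum of $\Omega_{g^*}$ and $K(h)$, and restriction of automorphisms gives (ii). The places above $f=\infty$ are those above $h=\infty$, and $K(h)/K(f)$ is separable of degree $m$. Now (3.1) for $\Omega_h/\Omega_{g^*}$ yields (i). ∎

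**Proposition 3.2.** *Let $p\mid l$ and $m\ge l^3$. For any separable reduced collision, there are $u_0,\tau_0\in K$, a positive integer $d^*$ prime to $p$, and a monic additive $d^*$-symmetric $L\in K[x]$ of degree $r$ with $L'\neq0$, so that*
$$g^*(u_0+x^{d^*})=\tau_0+L^{cd^*}. \tag{3.5}$$

*Proof.* We write $\Omega=\Omega_{g^*}$. Lemma 3.1 and (3.4) give
$$\epsilon(g^*)\le\frac{l-2}{l^3}<\min\Bigl\{\frac1{6l},\frac1{l^2}\Bigr\}. \tag{3.6}$$

*Step 1: branch points.* Since $p\mid l$, infinity is wildly ramified, so that $\epsilon_\infty\ge1/l$ by (3.3). A finite branch point has $\epsilon_P\ge1/2$, and $\epsilon_P\geq1$ if it is wild. By (3.6), there is at most one finite branch point $\tau_0$, and it is tame. If there is none, we take $\tau_0=0$.

Let $e_1,e_2,\dots$ be the multiplicities of the roots of $g^*-\tau_0$, and let $e$ be their least common multiple. The inertia groups above $\tau_0$ are cyclic of order $e$, prime to $p$, with orbits of lengths $e_j$.

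*Step 2: at most one $e_j$ differs from $e$.* Let $u$ be a root of $g^*(U)-\tau$. Then (3.2) for $\Omega/K(u)$ reads
$$l\,\epsilon(g^*)=\Bigl(-1+\sum_j\bigl(1-\frac{e_j}e\bigr)\Bigr)+\epsilon_{u=\infty}.$$
Suppose that two of the $e_j$ differ from $e$. Each nonzero $1-e_j/e$ is $1/2$ or at least $2/3$. So the first summand on the right is $0$ or at least $1/6$. The second one is $0$ or at least $1/l$, by (3.3). Both vanish by (3.6), so that $\chi(\Omega)=0$.

Thus $\Omega$ is a rational function field with exactly two infinite places. An inertia group of $\Omega/K(\tau)$ at one of them fixes both, and hence embeds into $K^\times$. But its order is divisible by $l$, and so by $p$. This is a contradiction.

*Step 3: a polynomial with constant derivative.* We can now write
$$g^*(u_0+x)-\tau_0=x^kw^e,$$
where $k\mid e$, and $w$ is monic and squarefree with $w(0)\ne0$. Then $k\mid l$ and $p\mid l/k$, so that $k\le l/2$. We put $d^*=e/k$ and $L=xw(x^{d^*})$. Then $\deg L=l/k$ and
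$$g^*(u_0+x^{d^*})=\tau_0+L^e. \tag{3.7}$$
By Step 1, $(g^*)'(u_0+x)$ is a nonzero constant times $x^{k-1}w^{e-1}$. Differentiating (3.7) shows that $L'$ is a nonzero constant.

*Step 4: $\epsilon(g^*)<1/l^3$.* We claim that $\epsilon_P\le2\alpha_P/l$ at every place $P$, for the extension $\Omega_h/K(h)$.

At a finite place, Lemma 3.1(ii) shows that $\Gamma_0$ is tame and acts freely on a set of $l-k$ points. Hence $\alpha_P\ge(l-k)(1-1/|\Gamma_0|)\ge l\epsilon_P/2$. At infinity, each $\Gamma_j$ is normal in the transitive group $\Gamma_0$, so its orbits have equal lengths. A nontrivial $\Gamma_j$ therefore has at most $l/2$ orbits. This proves the claim.

Now (3.4) gives $\epsilon(h)<1$, and Lemma 3.1(i) gives $\epsilon(g^*)<1/l^3$.

*Step 5: $L$ is additive.* Let $z^e=\tau-\tau_0$, and let $y_1,\dots,y_{l/k}$ be the roots of $L(U)-z$. They are integral over $K[\tau]$, and
$$\prod_{j\neq j_0}(y_{j_0}-y_j)=L'\in K^\times\quad\text{for each }j_0. \tag{3.8}$$
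So their differences have no zeros or poles at finite places. By (3.7), the $u_j=u_0+y_j^{d^*}$ are roots of $g^*(U)-\tau$, and $y_j=z/w(u_j-u_0)$. For $j\ge3$, it follows that
$$\lambda=\frac{y_1-y_2}{y_1-y_j}\in E=K(u_1,u_2,u_j)\subseteq\Omega .$$
Neither $\lambda$ nor $1-\lambda=(y_2-y_j)/(y_1-y_j)$ has a zero or pole at a finite place.

If $\lambda$ is nonconstant, it takes the values $0$, $1$, $\infty$ at three different infinite places of $E$. Then $\chi(E)\ge1$ and $[E:K(\tau)]\le l^3$. By (3.1) we get $\epsilon(g^*)\ge1/l^3$, contradicting Step 4.

Thus all $y_1-y_j$ are constant multiples of $y_1-y_2$, and by (3.8) they are constants. The group of $\beta\in K$ with $L(x+\beta)=L$ therefore has $\deg L$ elements. Since $L(0)=0$, we have $L=\prod_\beta(x-\beta)$, which is additive. In particular, $l/k$ is a power of $p$. Hence $k=c$, and (3.7) is (3.5). ∎

## 4. Normal form: wild degrees

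In this section, $F$ is perfect and $p\mid l$.

**Definition 4.1.** An *additive collision* consists of monic $\Phi,M,L,\Theta\in F[x]$, with $L$ and $M$ affine of degree $r$, so that
$$\Phi\circ M=L\circ\Theta,\qquad F(M,\Theta)=F(x),\qquad L'\Phi'\ne0 .$$

Then also $M'\ne0$, since otherwise $M$ and $\Theta$ would both lie in $F[x^p]$.

**Theorem 4.2.** *Let $F$ be perfect and $p\mid l$.*

(i) *(Third Case) If $m\ge l^3$, then every separable reduced collision has the form*
$$\begin{aligned}(g,h)&=\bigl(x^\delta\circ\Phi^{\langle cd\rangle},\ x^c\circ M^{\langle d\rangle}\bigr)^{[a]},\\ (g^*,h^*)&=\bigl(x^c\circ L^{\langle d\delta\rangle},\ x^\delta\circ\Theta^{\langle d\rangle}\bigr)^{[a]}.\end{aligned} \tag{4.1}$$
*Here $a\in F$, $d$ and $\delta$ are positive integers with $d\delta\mid r-1$ and $\delta\mid m$, and $(\Phi,M,L,\Theta)$ is an additive collision with $\deg\Phi=m/\delta$. Furthermore:*

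- (a) *$L$ is $d\delta$-symmetric, $\Phi$ is $cd$-symmetric, and $M$ and $\Theta$ are $d$-symmetric;*
- (b) *$\gcd(c,\delta)=\gcd(cd,m/\delta)=1$;*
- (c) *$a=0$ if $d=1$; $\Theta(0)=0$ if $d\delta=1$; $M(0)=0$ if $cd=1$; and $L(0)=0$ if $cd\delta=1$.*

(ii) *The parameters are uniquely determined by the collision.*

(iii) *Conversely, for any $m$, all such parameters yield a separable reduced collision via (4.1).*

*Proof.* (i) *Step 1: the left component.* Consider any identity (3.5) in which $L$ is monic, affine and $d^*$-symmetric of degree $r$, with $L'\ne0$. Proposition 3.2 provides one. Since $L$ has a linear term, $d^*\mid r-1$.

The polynomial $g^*-b$ is squarefree for $b\ne\tau_0$. All roots of $g^*-\tau_0$ have multiplicity $cd^*$, except that for $d^*>1$ the root $u_0$ has multiplicity $c$. Therefore $g^*$ determines $d^*$. It determines $\tau_0$ if $cd^*>1$, and $u_0$ if $d^*>1$. By changing the constant term of $L$, we arrange that
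$$u_0=0\ \text{ if }d^*=1,\qquad \tau_0=0\ \text{ if }cd^*=1 .$$
Now $d^*$, $u_0$, $\tau_0$ and $L$ are all determined by $g^*$. Since $F$ is perfect, they are defined over $F$.

*Step 2: at most one root of $h^*-u_0$ has a multiplicity not divisible by $d^*$.* We may assume $d^*>1$. Let $A=L^{\langle d^*\rangle}(x-u_0)$, so that $g^*=\tau_0+A^c$. The root $u_0$ of $A$ is simple, and all its other roots have multiplicity $d^*$.

Write $K(h,A\circ h^*)=K(B)$ with a polynomial $B$. We have $[K(x):K(B)]\le r$ and $[K(B):K(h)]\le c$, so that both are equalities. There is a polynomial $Y$ with $A\circ h^*=Y\circ B$, and $A(U)-Y(B)$ is the characteristic polynomial of $h^*$ over $K[B]$. Specializing $B$ to $\beta\in K$ gives
$$A(U)-Y(\beta)=\prod_{B(\xi)=\beta}\bigl(U-h^*(\xi)\bigr)^{e(\xi)}, \tag{4.2}$$
where $e(\xi)$ is the multiplicity of $\xi$ as a root of $B-\beta$.

Let $\xi$ be a root of $h^*-u_0$ of multiplicity $\mu$ with $d^*\nmid\mu$, and put $\beta=B(\xi)$. Then $Y(\beta)=0$. By (4.2), $\xi$ is the only root of $h^*-u_0$ in the fiber of $\beta$, and $e(\xi)=1$. So $\beta$ has multiplicity $\mu$ in $Y$.

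At any other point $\xi_1$ of this fiber, $A\circ h^*$ vanishes to an order divisible by $d^*$. Thus $d^*\mid\mu e(\xi_1)$, and $e(\xi_1)\ge2$. These $e(\xi_1)$ add up to $r-1$, so the fiber contains at least $(r-1)/2$ roots of $B'$, counted with multiplicity. But $B'\ne0$ since $h'\neq0$, and $\deg B'\le r-2$. Hence there is at most one such fiber, and at most one $\xi$.

*Step 3: the other components.* We write $h^*-u_0=(x-x_0)^jQ^{d^*}$ with $Q$ monic, $0\le j<d^*$, and $x_0=0$ if $j=0$. By uniqueness, $x_0$ and $Q$ are defined over $F$. We put $\delta=\gcd(j,d^*)$ and $d=d^*/\delta$, adjoin $y$ with $y^d=x-x_0$, and set
$$\Theta(y)=y^{j/\delta}Q(x_0+y^d).$$
Then $h^*=u_0+\Theta(y)^{d^*}$. By (S2) and reducedness, $F(y)=F(x,\Theta(y))=F(h,\Theta(y))$.

The element $z^*=L(\Theta(y))$ satisfies $(z^*)^{cd^*}=f-\tau_0\in F(h)$. Write $F(h,z^*)=F(z)$, with $z=M(y)$ a monic polynomial. Then $K(z)/K(h)$ is cyclic of degree dividing $cd^*$. The extension $K(y)/K(z)$ is generated by a root of $L(U)-z^*$, so it is Galois of degree dividing $r$. The product of the two degrees is $ld$, so they equal $cd$ and $r$.

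An automorphism of $K(y)$ over $K$ that fixes a nonconstant polynomial is linear. If its order is a power of $p$, it is a translation. Hence $M$ is affine of degree $r$.

Similarly, the group of $K(z)/K(h)$ is generated by a linear map of order $cd$, prime to $p$. Thus $h=v_0+(z-z_0)^{cd}$. For $cd>1$, comparing coefficients shows that $z_0,v_0\in F$. Changing the constant term of $M$, we arrange that $z_0=0$, and that $v_0=0$ if $cd=1$. Finally, $z^*=\Phi(z)$ for a monic polynomial $\Phi$.

We now have $\Phi\circ M=L\circ\Theta$, $F(M,\Theta)=F(x)$, and
$$\begin{aligned}g(v_0+x^{cd})&=\tau_0+\Phi^{cd^*},&\quad h(x_0+x^d)&=v_0+M^{cd},\\ g^*(u_0+x^{d^*})&=\tau_0+L^{cd^*},&\quad h^*(x_0+x^d)&=u_0+\Theta^{d^*}.\end{aligned} \tag{4.3}$$
This gives $\deg\Phi=m/\delta$ and $\Phi'\neq0$. It gives (a) by (S1), and (4.1) with $a=-x_0$. Condition (c) restates our normalizations of $x_0$, $u_0$, $v_0$ and $\tau_0$.

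Since $F(z)=F(z^{cd},\Phi(z))$, (S2) shows that $\gcd(cd,m/\delta)=1$. If $k=\gcd(c,\delta)>1$, then $g^*-\tau_0$ and $g-\tau_0$ are $k$th powers, and $g^*(U)-g(h)$ is reducible over $F(h)$. This is impossible, and (b) follows.

(ii) Any representation as in (i) yields (4.3), with $d^*=d\delta$, $x_0=-a$, and the constants normalized as above. By Step 1, $g^*$ determines $d^*$, $u_0$, $\tau_0$ and $L$. The same argument shows that $h$ determines $d$, $x_0$, $v_0$ and $M$. Then (4.3) determines the monic polynomials $\Phi$ and $\Theta$.

(iii) Shifting preserves separability and reducedness, so we ignore it. With $x=y^d$ and $d^*=d\delta$, the right components are $M(y)^{cd}$ and $\Theta(y)^{d^*}$. The two compositions are $\Phi(M(y))^{cd^*}$ and $L(\Theta(y))^{cd^*}$. They are equal and have nonzero derivative.

Let $E\subseteq K(x)$ be generated over $K$ by the two right components. The field $E(\Theta(y))$ contains $\Phi(M(y))$ and $M(y)^{cd}$. By (S2) it contains $M(y)$, and so it equals $K(y)$. Thus $K(y)/E$ is cyclic, and a generator multiplies $\Theta(y)$ by a $d^*$th root of unity $\omega$ of order $[K(y):E]$. It multiplies $L(\Theta(y))$ by $\omega$ as well.

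The generator multiplies $M(y)$, and hence also $\Phi(M(y))$, by a $cd$th root of unity. So $[K(y):E]$ divides $\gcd(d\delta,cd)=d$. This forces $E=K(x)$. ∎

It remains to list the additive collisions. Let $\mathcal A$ be the ring of additive polynomials over $F$ under addition and composition. For $p\nmid e$, let $\mathcal A_e=\mathcal A\cap xF[x^e]$. Both are skew polynomial rings over the perfect field $F$, with division with remainder on either side (Ore 1933).

In particular, nonzero $L_0,\Phi_0\in\mathcal A$ have a least common right multiple $L_0\circ\Theta_0=\Phi_0\circ M_0$, which is unique if $M_0$ is monic. Among the common right multiples, it is characterized by $F(\Theta_0,M_0)=F(x)$. We have $\deg M_0=\deg L_0$ if and only if $L_0$ and $\Phi_0$ are *left coprime*, that is, have no common left component in $\mathcal A$ of degree at least 2.

The quotient $\mathcal A/L_0\mathcal A$ is a finite-dimensional right vector space over $F$. So $L_0\mathcal A\cap\mathcal A_e$ is a nonzero right ideal of $\mathcal A_e$. We denote its monic generator by
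$$\hat L=L_0\circ N,\qquad N\in\mathcal A.$$

**Proposition 4.3.** *Let $L=L_0+L(0)$ be monic and affine of degree $r$, with $L'\ne0$. Let $p\nmid e$ and $\gcd(e,\mu)=1$, and let $S$ be the space of original polynomials whose exponents are all congruent to $\mu$ modulo $e$. The additive collisions with this $L$, and with $\Phi$ an $e$-symmetric polynomial of degree $\mu$, are precisely*
$$\Phi=\Phi_0+\hat L\circ W+b_1,\qquad M=M_0+b_2,\qquad\Theta=\Theta_0+N\circ W\circ M+b_3. \tag{4.4}$$
*The data are uniquely determined, and are subject to the following conditions only.*

- *$\Phi_0\in S\cap\mathcal A$ is left coprime to $L_0$, and $\deg\Phi_0<\deg\hat L$.*
- *$L_0\circ\Theta_0=\Phi_0\circ M_0$ is the least common right multiple, with $M_0$ monic.*
- *$W\in S$ is such that $\Phi$ is monic of degree $\mu$, with $\Phi'\ne0$.*
- *$b_1,b_2,b_3\in F$ satisfy $L(b_3)=\Phi_0(b_2)+b_1$, and $b_1=0$ if $e>1$.*

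*Proof.* Substitution shows that such data yield an additive collision.

Conversely, take an additive collision as described. Write $M=M_0+b_2$ with $M_0$ additive, and let $V\subseteq K$ be the group of the $r$ roots of $M_0$. For $\beta\in V$, we have $L_0(\Theta(x+\beta)-\Theta)=0$. So $\Theta(x+\beta)-\Theta$ is a constant, which depends additively on $\beta$. Let $\lambda$ be the additive polynomial of degree less than $r$ that interpolates these constants. Then $\Theta-\lambda$ is invariant under translation by $V$, and
$$\Theta=\lambda+R\circ M \tag{4.5}$$
for some polynomial $R$. Up to a constant, $\lambda$ is the remainder of $\Theta$ on division by $M$, so that $\lambda,R\in F[x]$. As $L_0\circ\lambda$ vanishes on $V$, it equals $\lambda^*\circ M_0$ with $\lambda^*\in\mathcal A$. Hence $\Phi=\lambda^*+L_0\circ R$, up to a constant.

We can write uniquely
$$\Phi=b_1+\sum_{p\nmid j}\Psi_j(x^j),\qquad R=R(0)+\sum_{p\nmid j}R_j(x^j),\qquad\Psi_j,R_j\in\mathcal A.$$
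Then $\Psi_j=L_0\circ R_j$ for $j>1$. Suppose that such a $\Psi_j$ is nonzero, with lowest exponent $p^k$. This is also the lowest exponent of $R_j$, because $L'\neq0$. All exponents of $\Psi_j(x^j)$ are congruent to $\mu$, which is a unit modulo $e$. Therefore $\Psi_j=P\circ x^{p^k}$ with $P\in L_0\mathcal A\cap\mathcal A_e=\hat L\mathcal A_e$. It follows that $\Psi_j(x^j)\in\hat L\circ S$.

Next, $\deg\hat L\equiv1\bmod e$. So we can cancel leading terms of $\Psi_1$ by elements of $\hat L\circ(S\cap\mathcal A)$ until the degree is below $\deg\hat L$. This gives the expression for $\Phi$ in (4.4). It is unique, since nonzero elements of $\hat L\circ S$ have degree at least $\deg\hat L$.

Finally, write $\Theta-N\circ W\circ M=\Theta_0+b_3$ with $\Theta_0$ original. Then $L\circ\Theta=\Phi\circ M$ is equivalent to $L_0\circ\Theta_0=\Phi_0\circ M_0$ together with $L(b_3)=\Phi_0(b_2)+b_1$. The polynomial $\Theta_0(x+y)-\Theta_0(x)-\Theta_0(y)$ is annihilated by $L_0$ and vanishes at the origin, so $\Theta_0$ is additive. Since $F(\Theta_0,M_0)=F(x)$, we have the least common right multiple. Since $\deg M_0=r$, the polynomials $L_0$ and $\Phi_0$ are left coprime. ∎

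**Remark 4.4.** For Theorem 4.2, we take $e=cd$ and $\mu=m/\delta$. If $c=1$, then $\hat L=L_0$ and $N=x$, and (4.4) is (1.1) up to constants.

For $d>1$, the symmetry of $M$ and $\Theta$ in (a) just means that $b_2=b_3=0$. This is necessary, since their degrees are coprime to $d$. For the converse, let $\zeta^d=1$. The pair $(\zeta^{-\mu}\Theta_0(\zeta x),\zeta^{-1}M_0(\zeta x))$ also gives the least common right multiple, so $M_0$ is $d$-symmetric. Then $L(\Theta(\zeta x))=L(\zeta^\mu\Theta)$ and $\Theta(0)=0$ imply that $\Theta(\zeta x)=\zeta^\mu\Theta$.

**Corollary 4.5.** *In Theorem 4.2(i), we have $\gcd(l,m)=r$.*

*Proof.* By (b), $\gcd(c,m)=1$. Since $\deg\Theta=m/\delta>r$, (4.5) shows that $r\mid m$. ∎

**Corollary 4.6.** *Let $l=p$ divide $m\ge p^3$. The number of separable collisions over $\mathbb F_q$ is*
$$\bigl(\nu_1(p)^2+(q-1)^2\bigr)\,\nu_1(m/p)+q(q-1)^2\sum\nu_d\bigl(m/(p\delta)\bigr),$$
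*where the sum is over all $(d,\delta)\ne(1,1)$ with $d\delta\mid p-1$, $\delta\mid m$, and $m/\delta\equiv1\bmod d$.*

*Proof.* Since $l$ is prime, a nonreduced collision has $h^*=w\circ h$ and $g=g^*\circ w$. There are $\nu_1(p)^2\nu_1(m/p)$ separable ones.

For the reduced collisions, we have $L=x^p+\alpha x$ and $\Phi_0=\beta x$ with $\alpha\beta\neq0$. The condition $\Phi_0\in S$ means $m/\delta\equiv1\bmod d$. The polynomial $W\in P_{m/(p\delta)}$ is $d$-symmetric of degree at least 2, with $(W+\beta x/\alpha)'\neq0$. This leaves $\nu_d(m/(p\delta))$ choices. Among $a,b_1,b_2,b_3$, the only free parameter is $a$ if $d>1$, and $b_3$ if $d=1<\delta$. None is free if $d=\delta=1$. ∎

**Example 4.7.** Theorem 4.2(i) fails under any hypothesis of the form $m\ge Cl$. Let $p$ be odd and $e=p^j-2\ge3$, and let $Q>1$ be a power of $p$ with $Q\equiv1\bmod e$. We put $z=x^Q-x$ and
$$g=h^*=z^e,\qquad h=z^2+x^{p^j},\qquad g^*=x^2\bigl(x^{2(Q-1)/e}+x-1\bigr)^e .$$
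From $h^Q-h=z^2(z^{2(Q-1)}+z^e-1)$ we obtain a separable collision with $l=2Q$ and $m=eQ$.

The Galois group of $K(x)/K(h^*)$ consists of the maps $x\mapsto\zeta x+\beta$ with $\zeta^e=1$ and $\beta\in\mathbb F_Q$. Such a map sends $h$ to $\zeta^2h+\beta^{p^j}$. Only the identity fixes $h$, so the collision is reduced. Since $h'=-2z$, the polynomial $h$ has $Q$ distinct critical values, whereas in (4.1) it has at most one. The ratio $m/l=e/2$ is unbounded as $j$ grows.

## 5. Normal form: coprime degrees

We now settle the uniqueness question in Fact 2.2 for $p\mid m$, where only the First Case occurs. Let $\zeta\in K$ be a primitive $l$th root of unity, and $\mathbb F_\rho=\mathbb F_p(\zeta)$. We write $\binom{\eta}{j}_\kappa$ for the number of $j$-dimensional subspaces of $\mathbb F_\kappa^\eta$.

**Theorem 5.1.** *Let $\gcd(l,m)=1$ and $p\mid m$.*

(i) *In the First Case, $f$ determines $H$. It determines $a$ exactly up to adding an element of $V_H\cap F$, where $V_H=\{b\in K: H(x+b)=H\}$.*

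(ii) *Let $F=\mathbb F_q$, $\mathbb F_\kappa=\mathbb F_q\cap\mathbb F_\rho$, and $q=\kappa^\eta$. Then*
$$t=q\sum_{\substack{0\le j\le\eta\\ \rho^j\mid m}}\binom{\eta}{j}_\kappa\,\nu_l(m/\rho^j)\prod_{0\le k<j}(\kappa^{-1}-\kappa^k). \tag{5.1}$$

*Proof.* (i) The group $V_H$ is stable under multiplication by $\zeta$, so it is a vector space over $\mathbb F_\rho$.

Suppose that $(H,a)$ and $(\tilde H,\tilde a)$ give the same $f$. Then $H(x+a)^l-\tilde H(x+\tilde a)^l$ is constant. Its factors $H(x+a)-\zeta^k\tilde H(x+\tilde a)$ with $0<k<l$ are nonconstant, so the factor with $k=0$ vanishes. Thus $\tilde H=H(x+b)$ with $b=a-\tilde a$. The symmetries of $\tilde H$ and $H$ give
$$\zeta^mH(x+b)=H(\zeta x+b)=\zeta^mH(x+\zeta^{-1}b).$$
Hence $(1-\zeta^{-1})b\in V_H$. It follows that $b\in V_H$ and $\tilde H=H$. The converse is clear.

(ii) By (i), $t=q\sum_H\kappa^{-J(H)}$, where $J(H)$ is the dimension of $V_H\cap\mathbb F_q$ over $\mathbb F_\kappa$. Gauss's identity
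$$z^J=\sum_j\binom Jj_\kappa\prod_{0\le k<j}(z-\kappa^k)$$
at $z=\kappa^{-1}$ writes $\kappa^{-J(H)}$ as a sum over the $\mathbb F_\kappa$-subspaces of $V_H\cap\mathbb F_q$. So it suffices to count, for each subspace $Z\subseteq\mathbb F_q$ of dimension $j$, the $H$ with $Z\subseteq V_H$.

The fields $\mathbb F_q$ and $\mathbb F_\rho$ are linearly disjoint over $\mathbb F_\kappa$, so the $\mathbb F_\rho$-span of $Z$ has $\rho^j$ elements. The monic squarefree polynomial $\psi$ with these roots is $\mathbb F_\rho$-linear and lies in $\mathbb F_q[x]$. We have $Z\subseteq V_H$ if and only if $H=H_1\circ\psi$ for some $H_1$. Such an $H$ is $l$-symmetric with nonzero derivative if and only if $H_1$ is. There are $\nu_l(m/\rho^j)$ choices for $H_1$ if $\rho^j\mid m$, and none otherwise. ∎

The summand with $j=0$ in (5.1) is the upper bound of von zur Gathen (2014).

## 6. Common right components

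**Theorem 6.1.** *Take a separable collision, and let $F(h,h^*)=F(v)$ with $v\in P_i$.*

(i) *There are monic original polynomials $u,R,\tilde g,\tilde h,\tilde g^*,\tilde h^*$ with $\deg R\le(l-1)!$ and*
$$g=u\circ\tilde g,\qquad h=\tilde h\circ v,\qquad g^*\circ R=u\circ\tilde g^*,\qquad h^*=R\circ\tilde h^*\circ v,$$
*so that $\tilde g\circ\tilde h=\tilde g^*\circ\tilde h^*$ is separable and reduced. Its degrees are $\deg\tilde h=\deg\tilde g^*=l/i$ and $\deg\tilde g=\deg\tilde h^*=m/(i\deg R)$.*

(ii) *If $p\nmid\gcd(l,m)$, then we can take $R=x$, and $i=\gcd(l,m)$.*

(iii) *If $F$ is perfect, $m\ge l^2\cdot l!$, and $i<l$, then the reduced collision in (i) belongs to the First, Second, or Third Case.*

*Proof.* (i) Let $\Omega$ be the splitting field of $g^*(U)-f$ over $F(f)$, inside an algebraic closure of $F(x)$. It is Galois over $F(f)$, and its compositum with $F(h)$ contains $F(v)$. By Galois theory, $\Omega\cap F(v)$ has degree $[F(v):F(h)]=l/i$ over $\Omega\cap F(h)$.

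Both intersections contain $f$. We can therefore write
$$\Omega\cap F(v)=F(\tilde h^*\circ v),\qquad\Omega\cap F(h)=F(\tilde g\circ h).$$
The inclusions of $F(h^*)$ in the first field, of $F(f)$ in the second, of the second in the first, and of $F(h)$ in $F(v)$ define $R$, $u$, $\tilde g^*$ and $\tilde h$. The stated identities and degrees follow, and $\deg R\le[\Omega:F(h^*)]\le(l-1)!$. Since $F(h,\tilde h^*\circ v)=F(v)$, the new collision is reduced. All components have nonzero derivative, because $f'\ne0$.

(ii) The construction did not use $l<m$, and the claim with $R=x$ is symmetric in the two decompositions. So we may assume that $p\nmid l$. Then $K((1/h^*))$ is a tame, hence Galois, extension of $K((1/f))$ of degree $l$, and $g^*(U)-f$ splits in it. Thus $\Omega/F(h^*)$ has ramification index 1 at infinity. Its subextension $F(\tilde h^*\circ v)$ has ramification index $\deg R$ there, so $R=x$.

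Now $K(v)$ is the compositum of $K(h)$ and $K(h^*)$ over $K(\tilde g\circ h)$. The ramification indices of these two fields at infinity are $m/i$ and $l/i$, and one of them is prime to $p$. By Abhyankar's Lemma (Stichtenoth 2009, Theorem 3.9.1), the index $lm/i^2$ in the compositum is their least common multiple. Hence they are coprime.

(iii) We have $m/(i\deg R)\ge l^3/i\ge(l/i)^3$. If $p\mid l/i$, then Theorem 4.2 applies. Otherwise (ii), applied to the reduced collision, shows that its degrees are coprime, and Fact 2.2 applies. ∎

*Proof of the Main Theorem.* If $p\nmid\gcd(l,m)$, then Theorem 6.1(ii) with $v=x$ gives $\gcd(l,m)=1$. Fact 2.2 then shows that $p\nmid l$, and that (i) holds. Otherwise $p\mid l$ and $m\ge l^3$, and Theorem 4.2 and Corollary 4.5 give (ii). ∎

**Corollary 6.2.** *Let $F=\mathbb F_q$, $p\mid lm$, and $p\nmid i=\gcd(l,m)$. The number of separable collisions is*
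$$\begin{cases}0&\text{if }p\mid l,\\ q^{2i-1}(q^s-q^{\lfloor s/p\rfloor})&\text{if }p\mid m\text{ and }l\nmid m,\\ q^{2l-3}(q^s-q^{s/p})&\text{if }p\mid m\text{ and }l\mid m.\end{cases}$$

*Proof.* By Theorem 6.1(ii), a separable collision is given by arbitrary $u,v\in P_i$ and a separable collision of the coprime degrees $l/i$ and $m/i$. These data are unique: $v$ generates $F(h,h^*)$, and a decomposition whose left component $u$ has degree prime to $p$ is determined by its degrees.

If $p\mid l$, there is no such collision, by Fact 2.2. Now let $p\mid m$. If $l\nmid m$, we are in the First Case, and the components determine $(H,a)$. This gives $q\,\nu_{l/i}(m/i)$ choices. If $l\mid m$, then $\tilde h=\tilde g^*=x$, and there are $\nu_1(s)$ choices for $\tilde g=\tilde h^*$. ∎

This proves rows (i), (iii) and (iv) of Table 1.

**Example 6.3.** The component $R$ cannot be avoided, even for large $m$. Let $p=2$, $v=\tilde h=\tilde g^*=x^2+x$, and let $W$ be monic original of odd degree at least 3. We take
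$$\tilde g=x+W^2+W,\quad\tilde h^*=x+W\circ\tilde h,\quad R=x^3,\quad u=(x^2+x)^3,\quad g^*=x(x+1)^3 .$$
Then $g^*\circ R=(x^4+x)^3=u\circ\tilde g^*$, and the formulas of Theorem 6.1(i) define a separable collision with $l=4$. Since $(\tilde h^*)^3$ is not invariant under $x\mapsto x+1$, we have $F(h,h^*)=F(v)$. But $g^*$ has a cubic term, so it is not a composition of two quadratic polynomials.

## 7. Arbitrary degrees

The following bound needs no assumption on $l$ and $m$.

**Theorem 7.1.** *Let $C$ be the number of separable collisions over $\mathbb F_q$, and $\sigma=\lceil m/l\rceil$.*

(i) $t\le C\le(2l)^l\,q^{2l+\sigma-3}$.

(ii) *If $l\mid m$, then $C\ge q^{2l+\sigma-3}/8$.*

*Proof.* (i) For $A,B\in P_l$ with $B'\ne0$, let $\mathcal X(A,B)$ be the set of monic $X\in\mathbb F_q[x]$ of degree $m$ with $A\circ X\in\mathbb F_q[B]$. We claim that
$$\#\mathcal X(A,B)\le(2l)^lq^\sigma.$$
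If $q^\sigma<2l$, this follows from $q^m\le(q^\sigma)^l$.

Otherwise, we use that at least half of the elements of $\mathbb F_{q^\sigma}$ have degree $\sigma$ over $\mathbb F_q$. Since $B$ has fewer than $l$ critical values, some such element $\beta$ has $l$ distinct preimages under $B$. The values of $X$ at these points determine its values at their conjugates, which are $l\sigma\ge m$ points in total. So they determine the monic polynomial $X$.

If $A\circ X=Y\circ B$, then all these $l$ values are roots of $A(U)-Y(\beta)$, and $Y(\beta)\in\mathbb F_{q^\sigma}$. This leaves at most $l^lq^\sigma$ possibilities, and the claim follows.

A separable collision and any $b\in\mathbb F_q$ give an element $h^*+b$ of $\mathcal X((g^*)^{[-b]},h)$. The triple $((g^*)^{[-b]},h,h^*+b)$ determines both $b$ and the collision. Hence $qC\le q^{2l-2}(2l)^lq^\sigma$.

(ii) Any $u,v\in P_l$ and $w\in P_\sigma$ with nonzero derivatives give a separable collision $(u\circ w,v,u,w\circ v)$, and different triples give different collisions. Since $\nu_1(k)\ge q^{k-1}/2$, the claim follows. ∎

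This proves row (v) of Table 1. For $l\mid m$, it determines the number of separable collisions up to a factor that depends only on $l$. The exponent $2l+m/l-3$ is also the one in the lower bounds on $t$ for prime $l$ in von zur Gathen (2014, Section 7).
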